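# A short proof of the combinatorial Gindikin–Karpelevič formula for $G_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander, Gaudet and Gunnells expressed the Gindikin–Karpelevič product for $G_2$ as a weighted sum over Littelmann patterns. We give a complete one-page proof using only geometric series. In a supplement, the same method gives a proof by hand of their Tokuyama-type formula for all dominant weights, first proved by DeFranco.

## 1. The theorem and its history

Put $t=q^{-1}$ and $u=1-t$. Let $\alpha_1,\alpha_2$ be the short and long simple roots of $G_2$, and write $\mathbf x^{m\alpha_1+n\alpha_2}=x^my^n$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

As in [FGG], we use Littelmann's parametrization [Li] to identify the crystal $\mathcal B(\infty)$ with the set of integer *patterns* $\pi=(a,b,c,d,e,f)$ satisfying
$$a\ge b,\quad 2b\ge c,\quad c\ge 2d,\quad d\ge e,\quad e\ge0,\quad f\ge 0. \tag{1}$$
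Put $\mathbf x^\pi=x^{a+c+e}y^{b+d+f}$. An entry is *circled* if equality holds in the inequality that has it on the left. A circled entry has weight $1$, and any other entry has weight $u$. Let $T$ be the product of the weights in the *top row* $(a,b,c,d,e)$.

A pattern is *bad middle* if $b=d+1$ and $c=2d+1$. For these patterns, [FGG, Definition 4.2] replaces $T$ by the polynomial $\hat T$ in Table 1. For all other patterns $\hat T=T$. Finally, $\hat H(\pi)$ is $\hat T$ times the weight of $f$.

**Table 1.** The first three columns are the definition of $\hat T$. The last two are recorded for the proof, where $\delta=(\hat T-T)/(tu)$.

| $e$ | condition | $\hat T$ | $T$ | $\delta$ |
|---|---|---|---|---|
| $0$ | $a=b,\ d=0$ | $u$ | $u^2$ | $1$ |
| $0$ | exactly one of $a>b$, $d>0$ | $u^2$ | $u^3$ | $u$ |
| $0$ | $a>b,\ a\ne c,\ d>0$ | $u^3$ | $u^4$ | $u^2$ |
| $0$ | $a=c,\ d>0$ | $1-3t+4t^2-2t^3$ | $u^4$ | $u^2+t$ |
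| $>0$ | $a=b,\ d=e$ | $u^2$ | $u^3$ | $1-t$ |
| $>0$ | exactly one of $a>b$, $d>e$ | $1-3t+4t^2-3t^3+t^4$ | $u^4$ | $u$ |
| $>0$ | $a>b,\ d>e$ | $1-4t+7t^2-7t^3+4t^4-t^5$ | $u^5$ | $u^2$ |

The main theorem of [FGG], Theorem 5.2 there, is the following.

**Theorem 1.** In $\mathbb Z[t][[x,y]]$,
$$\sum_{\pi\in\mathcal B(\infty)}\hat H(\pi)\,\mathbf x^\pi=\prod_{\alpha>0}\frac{1-t\,\mathbf x^\alpha}{1-\mathbf x^\alpha}.$$

**Previous proofs.** I know of two.

1. The proof in [FGG] subdivides the cone (1) into unimodular cones and constructs a bijection with vector partitions. The bijection does not preserve the coefficients, so discrepancies on twelve subcones must be balanced against one another. A representative case is worked out, and the rest are left to the reader.

2. DeFranco [D] proved the finite-weight formula conjectured in [FGG], of which Theorem 1 is a limit. He splits $\hat H$ into a standard part and a correction. He expands the two sums into 544 and 106 rational terms, and reports the result of collecting them, with four parity cases for the highest weight.

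The type $A$ analogue is due to Bump and Nakasuji [BN]. Other crystal expansions of the same product were given by McNamara [M], Kim and Lee [KL], and Lee and Salisbury [LS]. Leslie [Le] gave another Tokuyama-type formula for $G_2$. These results use coefficients other than $\hat H$.

**What is new.** The theorems are known, and the proofs are new. We observe that Table 1 is a single product, up to two terms that cancel on summation. We then sum the standard part with one elementary identity, (3) below. No subdivision, vector partitions or machine calculation is needed. Section 2 is the whole proof of Theorem 1. Section 3, which is not needed for it, treats finite weights.

The splitting into a standard part and a correction is taken from [D]. The values (5) and (7) agree with the entries of multidegree zero in Tables 2 and 3 of [D], where they come out of the larger calculation.

## 2. Proof of Theorem 1

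The monomials of the six positive roots are $y$ and
$$A=x,\qquad B=xy,\qquad z=x^2y,\qquad B'=x^3y,\qquad A'=x^3y^2 .$$
Put $Z=z^2=AA'=BB'$. Let $g(0)=1$ and $g(n)=u$ for $n>0$, and set
$$G(X)=\sum_{n\ge0}g(n)X^n=\frac{1-tX}{1-X}.$$
The sum over $f$ gives a factor $G(y)$. So we must show that the sum over top rows, with weight $\hat T$, equals
$$\Pi=G(A)\,G(B)\,G(z)\,G(B')\,G(A').$$

Use as coordinates $e$ and
$$i=a-b,\qquad j=2b-c,\qquad k=c-2d,\qquad l=d-e .$$
These are arbitrary nonnegative integers subject to $j\equiv k\pmod 2$. In these coordinates,
$$T=g(i)g(j)g(k)g(l)g(e),\qquad x^{a+c+e}y^{b+d}=A^iB^{j/2}B'^{\,k/2}A'^{\,l}Z^e. \tag{2}$$

We will use the identity $(1-tX)(1-tY)=u(1-tXY)+t(1-X)(1-Y)$, in the form
$$\frac{u\,G(Z)}{(1-X)(1-Y)}=\frac{G(X)G(Y)-t}{1-Z}\qquad\text{whenever }XY=Z. \tag{3}$$

**The standard part.** By (2), the sum with weight $T$ is $G(A)G(A')G(Z)K$, where
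$$K=\sum_{j\equiv k\ (2)}g(j)g(k)B^{j/2}B'^{\,k/2}=G(B)G(B')+\frac{u^2z}{(1-B)(1-B')}. \tag{4}$$
The two terms come from $j,k$ both even and $j,k$ both odd. By (3),
$$G(Z)K=G(B)G(B')\Big(G(Z)+\frac{uz}{1-Z}\Big)-\frac{tuz}{1-Z}.$$
The expression in parentheses is $G(z)$, split into even and odd powers of $z$. Hence the standard part is
$$G(A)G(A')G(Z)K=\Pi-R,\qquad\text{where}\quad R=\frac{tuz\,G(A)G(A')}{1-Z}. \tag{5}$$

**The correction.** Bad middle means $j=k=1$, and then $a=c$ means $i=l$. The last column of Table 1 equals $g(i)g(l)$, except for an extra $t$ in the fourth row and an extra $-t$ in the fifth. That is,
$$\delta=g(i)g(l)+t\,[i=l]\,\big([e=0]-[l=0]\big). \tag{6}$$
Multiply by $A^iA'^{\,l}Z^e$ and sum over $i,l,e\ge0$. Since $AA'=Z$, the terms $[i=l][e=0]$ and $[i=l][l=0]$ both sum to $1/(1-Z)$, so they cancel. Thus the sum with weight $\hat T-T$ is
$$tuz\sum_{i,l,e\ge0}g(i)g(l)A^iA'^{\,l}Z^e=R. \tag{7}$$

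Adding (5) and (7) gives $\Pi$. ∎

## 3. Supplement: all dominant weights

### Statement

Let $\theta$ be dominant and write $\lambda=\theta+\rho=p\varpi_1+r\varpi_2$, so that $p,r\ge1$. Put
$$M=p-e+l,\qquad m=r-l .$$
In our coordinates, the upper bounds that define $\mathcal B(\lambda)\subset\mathcal B(\infty)$ in [FGG] are
$$e\le p,\quad l\le r,\quad k\le M,\quad j\le 2m+k,\quad i\le M-k+j,$$
$$f\le r+(a+c+e)-2(b+d).$$
The entries $e,d,c,b,a,f$, respectively, are *boxed* when equality holds. An entry whose coordinate $n$ has upper bound $N$ now has weight
$$h_N(n)=[n<N]-t\,[n>0].$$
This is $1$ if the entry is only circled, $-t$ if only boxed, $u$ if neither, and $0$ if both.

Again $T$ is the product of the weights in the top row, and $\hat H$ is $\hat T$ times the weight of $f$. For a bad-middle top row with no boxed entry, $\hat T$ is given by Table 1. For the bad-middle top rows listed in Table 2, it is given there. In every other case $\hat T=T$. This is [FGG, Definition 4.2] with the polynomials factored.

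**Table 2.**

| boxed entries of the top row | condition | $\hat T$ | $T$ | $\delta$ |
|---|---|---|---|---|
| $c$ | none | $0$ | $-tu\,g(e)$ | $g(e)$ |
| $a,c$ | $d=0$ | $0$ | $t^2u$ | $-t$ |
| $a$ | $e=d=0$ | $-tu$ | $-tu^2$ | $-t$ |
| $a$ | $e=0<d$ | $-tu(u^2+t)$ | $-tu^3$ | $-t$ |
| $b,d$ | $b<a\ne c-e,\ e=0$ | $0$ | $t^2u^2$ | $-tu$ |
| $b,d$ | $b<a\ne c-e,\ e>0$ | $-t^3u^2$ | $t^2u^3$ | $-tu$ |
| $b,d$ | $a=c-e,\ e=0$ | $t^2u$ | $t^2u^2$ | $t^2$ |
| $b,d$ | $a=c-e,\ e>0$ | $t^2u(u^2+t)$ | $t^2u^3$ | $t^2$ |

**Theorem 2** ([FGG, Conjecture 4.3], proved in [D]). With $W$ the Weyl group,
$$\sum_{\pi\in\mathcal B(\lambda)}\hat H(\pi)\,\mathbf x^\pi=\prod_{\alpha>0}\frac{1-t\,\mathbf x^\alpha}{1-\mathbf x^\alpha}\ \sum_{w\in W}\operatorname{sgn}(w)\,\mathbf x^{\lambda-w\lambda}.$$

By the Weyl character formula, the right side is the Tokuyama numerator $N_\theta(\mathbf x)$ of [FGG].

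### Proof

As in [D], we use the geometric sum
$$\sum_{n=0}^N h_N(n)X^nY^{N-n}=G(X/Y)\,(Y^N-X^N)\qquad(N\ge0). \tag{8}$$

**Step 1: the sum over $f$.** Let $\sigma$ be the substitution $x\mapsto xy$, $y\mapsto y^{-1}$, which is the action of $s_2$. It swaps $A$ with $B$, swaps $A'$ with $B'$, and fixes $z$ and $\Pi$.

Let $S=\sum\hat T\,x^{a+c+e}y^{b+d}$, summed over top rows. By (8), summing over $f$ turns a top-row monomial $x^\mu y^\nu$ into $G(y)(x^\mu y^\nu-x^\mu y^{r+\mu-\nu})$. So the left side of Theorem 2 is
$$G(y)\,(S-y^r\sigma S). \tag{9}$$

For rational functions, write $F\sim F'$ if $F-F'$ is killed by $1-y^r\sigma$. It suffices to find $S$ up to $\sim$. Since $y^r\sigma$ fixes $B^r$ and $A'^{\,r}$,
$$\varphi B^r\sim0\quad\text{and}\quad \varphi A'^{\,r}\sim 0\qquad\text{whenever }\sigma\varphi=\varphi. \tag{10}$$

**Step 2: the standard part.** Put $\beta=(xy)^{1/2}$ and $\gamma=x\beta$, so that $\beta^2=B$, $\gamma^2=B'$ and $\beta\gamma=z$. Fix $e$ and $l$, and for the moment drop the condition $j\equiv k\pmod 2$. Apply (8) to the sums over $i$, $j$ and $k$, in that order:
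$$
\begin{aligned}
&\sum_{k,j,i}h_M(k)\,h_{2m+k}(j)\,h_{M-k+j}(i)\,A^i\beta^j\gamma^k\\
&\quad=G(A)\sum_{k,j}h_M(k)\,h_{2m+k}(j)\,\big(\beta^j\gamma^k-A^M\gamma^j\beta^k\big)\\
&\quad=G(A)\sum_k h_M(k)\Big(G(\beta)(\gamma^k-B^mz^k)-A^MG(\gamma)(\beta^k-B'^{\,m}z^k)\Big)\\
&\quad=G(A)\Big(G(\beta)G(\gamma)(1-A^M)-G(z)(1-z^M)\big(G(\beta)B^m-G(\gamma)A^MB'^{\,m}\big)\Big).
\end{aligned}
$$
The last line uses $A\beta=\gamma$. To restore the parity condition, take the even part under $(\beta,\gamma)\mapsto(-\beta,-\gamma)$. With $K$ as in (4), this gives
$$G(A)\Big(K(1-A^M)-G(z)(1-z^M)\big(G(B)B^m-G(B')A^MB'^{\,m}\big)\Big). \tag{11}$$

Now multiply by $h_p(e)h_r(l)Z^eA'^{\,l}$ and sum over $e$ and $l$. By (8), each term $X^MY^m$ becomes
$$G(Z/X)\,G(A'X/Y)\,(X^p-Z^p)\,\big(Y^r-(A'X)^r\big).$$

Two of the six terms in (11) have $Y=B$ and $X\in\{1,z\}$. Their contributions are $\sim0$ by (10), because $G(A)G(B)$ is $\sigma$-invariant and $A'/B=z$.

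The other four have $(X,Y)=(1,1)$, $(A,1)$, $(A,B')$ and $(B',B')$. By (5), they contribute
$$(\Pi-R)(U-V)+\Pi\,(V_1-V_2), \tag{12}$$
where, in the same order,
$$U=(1-Z^p)(1-A'^{\,r}),\qquad V=(A^p-Z^p)(1-Z^r),$$
$$V_1=(A^p-Z^p)(B'^{\,r}-Z^r),\qquad V_2=(B'^{\,p}-Z^p)\big(B'^{\,r}-(A'B')^r\big).$$

**Step 3: the correction.** Let $j=k=1$. There is no correction when $e$ is boxed, so assume $e<p$. Then $M>l$, and the remaining ranges are $0\le l\le r$ and $0\le i\le M$.

The entry $a$ is boxed exactly when $i=M$. Each of $b,d$ is boxed exactly when $l=r$. The entry $c$ is boxed exactly when $M=1$, which forces $l=0$ and $d=e$. Tables 1 and 2 therefore give
$$\delta=\begin{cases}
\text{the right side of (6)} & l<r,\ i<M,\\
-t\,[e=0] & l<r,\ i=M,\\
t\,[i=l]-tu\,[i>0] & l=r,\ i<M,\\
0 & l=r,\ i=M.
\end{cases}$$
Equivalently,
$$
\begin{aligned}
\delta={}&[i<M]\,g(i)h_r(l)+t\,[i=0][l=r]\\
&+t\,[i=l]\big([l=r]-[l=0]\big)+t\,[e=0][l<r]\big([i=l]-[i=M]\big).
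\end{aligned}
$$

Multiply these four terms by $A^iA'^{\,l}Z^e$ and sum. For the first, use (8) together with
$$\sum_{i<M}g(i)A^i=G(A)-\frac{uA^M}{1-A},\qquad \sum_{e<p}Z^eA^{p-e}=\frac{A^p-Z^p}{1-A'}.$$
Its sum is
$$\frac{G(A)G(A')\,U}{1-Z}-\frac{u\,G(Z)\,V}{(1-A)(1-A')}=\frac{G(A)G(A')(U-V)+tV}{1-Z},$$
where the equality is (3). The second term sums to $tA'^{\,r}(1-Z^p)/(1-Z)$, which is $\sim0$ by (10), also after multiplication by $tuz$. The third and fourth sum to
$$-\frac{t(1-Z^p)(1-Z^r)}{1-Z}+\frac{t(1-A^p)(1-Z^r)}{1-Z}=-\frac{tV}{1-Z}.$$
Multiplying the total by $tuz$, we find that the correction is $\sim R\,(U-V)$.

**Step 4: conclusion.** Adding this to (12) gives $S\sim\Pi\,(U-V+V_1-V_2)$. By (10), we may replace $U$ here by $1-Z^p$. Expanding gives
$$S\sim\Pi\,\Big(1-A^p+A^pB'^{\,r}-B'^{\,p+r}+B'^{\,p}(A'B')^r-Z^p(A'B')^r\Big).$$

The six monomials are the partial products of $A^p,\ B'^{\,r},\ z^p,\ A'^{\,r},\ B^p$. Since
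$$\lambda-ws_n\lambda=(\lambda-w\lambda)+\langle\lambda,\alpha_n^\vee\rangle\, w\alpha_n\qquad(n=1,2),$$
they are the monomials $\mathbf x^{\lambda-w\lambda}$ for $w=1,\ s_1,\ s_1s_2,\ \dots,\ s_1s_2s_1s_2s_1$. Each appears with sign $\operatorname{sgn}(w)$.

The other six elements of $W$ are the products $s_2w$, and $\mathbf x^{\lambda-s_2w\lambda}=y^r\sigma(\mathbf x^{\lambda-w\lambda})$. Hence (9) equals $G(y)\,\Pi\sum_{w\in W}\operatorname{sgn}(w)\mathbf x^{\lambda-w\lambda}$. ∎
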